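\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{$#1$:}\ }

\newcommand{\Rot}[1]{%
\begin{tikzpicture}[scale=.75,baseline=0cm]
\draw[ultra thick] (-.3,.4)--(-.3,1.2);
\draw[ultra thick,rounded corners=6pt] (.3,.4)--(.3,.8)--(1.1,.8)--(1.1,-.8)--(-1.2,-.8)--(-1.2,1.2);
\draw[thick,fill=white] (-.7,-.4) rectangle (.7,.4);
\node at (0,0) {$#1$};
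\node at (-1.55,1) {\scriptsize $m$};
\node at (-.6,1) {\scriptsize $n$};
\end{tikzpicture}}

\newcommand{\Mult}[2]{%
\begin{tikzpicture}[scale=.75,baseline=0cm]
\draw[ultra thick] (0,.4)--(0,1.2);
\draw[ultra thick] (1.4,.4)--(1.4,1.2);
\draw[thick,fill=white] (-.5,-.4) rectangle (.5,.4);
\draw[thick,fill=white] (.9,-.4) rectangle (1.9,.4);
\node at (0,0) {$#1$};
\node at (1.4,0) {$#2$};
\node at (-.35,1) {\scriptsize $m$};
\node at (1.1,1) {\scriptsize $n$};
\end{tikzpicture}}

\begin{document}
\title{A short proof of the rotation theorem\\ for infinite index bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Penneys' theorem relating (approximate) extremality of a $II_1$-factor bimodule to Burns rotations on the central vectors of its tensor powers. The proof rests on one criterion: $H$ is extremal exactly when, for every bimodule $K$, exchanging the two factors defines a unitary between the central vectors of $H\otimes_A K$ and those of $K\otimes_A H$. The argument needs no operator valued weights, and it gives the sharp bound on the norm of the rotation.
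\end{abstract}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Subfactor theory grew out of Jones' work on the index \cite{Jon83}. For an extremal subfactor of finite index, the higher relative commutants form a \underline{planar algebra} \cite{Jon99}, and a central step in proving this is the periodicity of the \underline{rotation}. Burns \cite{Bur} investigated what is left of this operator at infinite index. He defined it on the central $L^2$-vectors by a series $\sum_\beta L_\beta R_\beta^*$, and he proved that the rotations exist precisely for approximately extremal subfactors. Penneys \cite{Pen} extended this to bimodules, and Jones and Penneys \cite{JP} used the extension to let an annular category act on the central vectors.

To state the result, let $H$ be a Hilbert bimodule over a $II_1$-factor $A$, with no restriction on either dimension. Write $Q(H)$ for the algebra of bounded bimodule endomorphisms and $P(H)$ for the space of central vectors. The right and left module structures give two traces $\Tr$ and $\Tr\op$ on $Q(H)^+$, with values in $[0,\infty]$. For $\lambda\geq 1$, call $H$ \underline{$\lambda$-extremal} if
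$$
\lambda^{-1}\Tr\leq \Tr\op\leq\lambda\Tr\quad\text{on }Q(H)^+.
$$
Then \underline{extremal} means $1$-extremal, and \underline{approximately extremal} means $\lambda$-extremal for some $\lambda$. Call $H$ \underline{symmetric} if it is isomorphic to its conjugate $\overline{H}$.

Put $H^n=\bigotimes_A^nH$, $P_n=P(H^n)$, and $Q_n=Q(H^n)$. A \underline{Burns rotation} is a map $\rho\colon P_n\to P_n$ with
\begin{equation}\label{eq:Burns}
\langle\rho\zeta,b_1\otimes\cdots\otimes b_n\rangle=\langle\zeta,b_2\otimes\cdots\otimes b_n\otimes b_1\rangle
\end{equation}
whenever $\zeta\in P_n$ and the vectors $b_i\in H$ are bounded on both sides.

\begin{thm}[{\cite[Theorem 1.4]{Pen}}]\label{thm:main}
Read the following list either with all of the bracketed words or with none of them.
\begin{enumerate}
\item[(1)] For some $n\geq1$, the bimodule $H^n$ is [approximately] extremal.
\item[(2)] For every $n\geq1$, the bimodule $H^n$ is [approximately] extremal.
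\item[(3)] For every $n\geq1$, $P_{2n}$ carries a [not necessarily] unitary Burns rotation.
\item[(4)] For some $n\geq1$, $P_{2n}$ carries a [not necessarily] unitary Burns rotation.
\end{enumerate}
Each statement implies the next, and for symmetric $H$ all four are equivalent.

When the rotations exist, the pictures
\begin{equation}\label{eq:pictures}
\zeta_1\otimes\zeta_2=\Mult{\zeta_1}{\zeta_2}\qquad\text{and}\qquad\rho^m\zeta=\Rot{\zeta}
\end{equation}
generate an isotopy invariant calculus on $P_\bullet$ (Theorem \ref{thm:operad}), which is compatible with the $Q_n$ and their extended positive cones (Theorem \ref{thm:slide}).
\end{thm}

The proof in \cite{Pen}, which is the only one we know of for bimodules, has a separate mechanism for each implication. For $(1)\Rightarrow(2)$, it uses a planar calculus of partial traces. These are operator valued weights, so they require closable operators and Haagerup's extended positive cones. For $(2)\Rightarrow(3)$, it uses the partial traces again to show that Burns' series converges. For $(4)\Rightarrow(1)$, it identifies $H^{2n}$ with the $L^2$-space of a semifinite factor and quotes two lemmas from \cite{Bur}. Burns' own proof for subfactors works in the Jones tower.

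\begin{quest}
Is there a single elementary fact behind all three implications?
\end{quest}

There is one, and it appears when $H$ is rotated past an arbitrary bimodule $K$ rather than past a power of itself. A \underline{flip} is a map $F\colon P(H\otimes K)\to P(K\otimes H)$ with
\begin{equation}\label{eq:flip}
\langle F\zeta,\eta\otimes\xi\rangle=\langle\zeta,\xi\otimes\eta\rangle
\end{equation}
for all $\zeta$ and all $\xi\in H$, $\eta\in K$ which are bounded on both sides. It is a \underline{$\lambda$-flip} if it is bijective and $\|F\|,\|F^{-1}\|\leq\sqrt\lambda$. Thus a $1$-flip is a unitary flip.

\begin{thm}\label{thm:flip}
For a bimodule $H$ and $\lambda\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is $\lambda$-extremal,
\item[(b)] there is a $\lambda$-flip $P(H\otimes K)\to P(K\otimes H)$ for every bimodule $K$, and
\item[(c)] there is a $\lambda$-flip $P(H\otimes K)\to P(K\otimes H)$ for some $K\cong\overline H$.
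\end{enumerate}
\end{thm}

The reason is that $P(H\otimes K)$ and $P(K\otimes H)$ are both completions of spaces of bounded conjugate-linear intertwiners $t\colon H\to K$. The first norm is $\Tr(t^*t)^{1/2}$, the second is $\Tr\op(t^*t)^{1/2}$, and the flip is $t\mapsto t$.

Theorem \ref{thm:main} follows quickly. Flips compose, so (b) passes to tensor powers, and this observation replaces the partial traces. Taking $K=H^{n-1}$ in (b) produces the rotation. For symmetric $H$, the half turn $\rho^n$ on $P_{2n}$ verifies (c) for $H^n$. We also obtain $\|\rho\|\leq\lambda^{1/2}$ on every $P_n$, which is sharp, in place of the bound $\lambda^{(n-1)/2}$ in the proof of \cite[Theorem 4.20]{Pen}.

Several ingredients are borrowed. Regarding vectors in a relative tensor product as Hilbert--Schmidt module maps goes back to Sauvageot \cite{Sau}. For symmetric $H$, the identification $P_{2n}\cong L^2(Q_n,\Tr)$ is \cite[Remark 4.27]{Pen}, based on \cite[Theorem 3.3.13]{Bur}. Section \ref{sec:central} proves a version for two arbitrary bimodules directly, using the classical least norm argument of \cite{AB}. Our (c)$\Rightarrow$(a) is a streamlined form of Burns' converse, as presented in \cite[Theorem 4.28]{Pen}. At finite index, flips and their composition law are familiar from pivotal categories \cite{NS}. What we add is criterion (b) at arbitrary index, and its use to derive the forward implications from the same description of central vectors as the converse.

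\paragraph{Outline:}
Section \ref{sec:prelim} recalls standard facts on bimodules. Section \ref{sec:central} describes $P(H\otimes K)$ and $P(K\otimes H)$ by intertwiners. Section \ref{sec:flips} proves Theorem \ref{thm:flip} and the implications in Theorem \ref{thm:main}. Section \ref{sec:diagrams} proves the assertions about diagrams, and Section \ref{sec:examples} gives two examples. No result of \cite{Bur} or \cite{Pen} is assumed. The action of the operad $\mathbb{BP}$ on extended positive cones \cite[Theorem 1.3]{Pen} is a separate statement, which we neither use nor reprove.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\begin{nota}
Throughout, $A$ is a $II_1$-factor with trace $\tr$. A bimodule is a Hilbert space with commuting unital normal left and right actions of $A$, and an \underline{intertwiner} is a bounded bimodule map. Tensor products are taken over $A$, and $H^0=L^2(A)$. Inner products are linear in the first variable, and $0\cdot\infty=0$.
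\end{nota}

The facts recorded in Definitions \ref{defn:bounded}--\ref{defn:conjugate} are standard; see \cite{Con,Sau,AP}.

\subsection{Bounded vectors and the two traces}

\begin{defn}\label{defn:bounded}
A vector $\xi\in H$ is \underline{right bounded} if $\widehat a\mapsto\xi a$ extends to a bounded map $L(\xi)\colon L^2(A)\to H$. For two such vectors, put $\langle\xi|\xi'\rangle_A=L(\xi)^*L(\xi')\in A$. As a vector of $L^2(A)$ this element is $L(\xi)^*\xi'$, and its trace is $\langle\xi',\xi\rangle$.

Every $H$ has a \underline{right basis}, that is, a family $\{\beta\}$ of right bounded vectors with $\sum_\beta L(\beta)L(\beta)^*=1$. Thus $\xi=\sum_\beta\beta\langle\beta|\xi\rangle_A$ for right bounded $\xi$. The formula $\Tr(x)=\sum_\beta\langle x\beta,\beta\rangle$ defines a trace on the commutant of the right action, and it does not depend on the basis.

Exchanging left and right, we get \underline{left bounded} vectors $\eta$, maps $R(\eta)\colon\widehat a\mapsto a\eta$, \underline{left bases} $\{\alpha\}$, and the trace $\Tr\op(x)=\sum_\alpha\langle x\alpha,\alpha\rangle$ on the commutant of the left action.

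Let $H^\circ$ be the space of vectors which are bounded on both sides. Such vectors are preserved by both actions and by intertwiners, and they are dense. (Given $\xi$, let $h,k\in L^1(A)^+$ be the densities of $a\mapsto\langle a\xi,\xi\rangle$ and $a\mapsto\langle\xi a,\xi\rangle$. Then $\chi_{[0,r]}(h)\,\xi\,\chi_{[0,r]}(k)$ lies in $H^\circ$ and tends to $\xi$ as $r\to\infty$.)
\end{defn}

\subsection{Tensor products and conjugates}

\begin{defn}\label{defn:tensor}
In the relative tensor product $H\otimes K$, the vector $\xi\otimes\eta$ is defined if $\xi$ is right bounded or $\eta$ is left bounded, and $\xi a\otimes\eta=\xi\otimes a\eta$. In these two cases respectively, the creation operators $L_\xi\colon\eta'\mapsto\xi\otimes\eta'$ and $R_\eta\colon\xi'\mapsto\xi'\otimes\eta$ are bounded. We have
$$
L_\xi^*L_{\xi'}=\langle\xi|\xi'\rangle_A\ \text{ on }K\qquad\text{and}\qquad\sum_\beta L_\beta L_\beta^*=1\ \text{ on }H\otimes K
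$$
for a right basis $\{\beta\}$ of $H$, along with the mirror images of these formulas. The vectors $\xi\otimes\eta$ with $\xi\in H^\circ$ and $\eta\in K^\circ$ are total and lie in $(H\otimes K)^\circ$. The product is associative with unit $L^2(A)$. Intertwiners $x,y$ give an intertwiner $x\otimes y$, which is normal in each variable.
\end{defn}

\begin{defn}\label{defn:conjugate}
The conjugate $\overline H$ has the actions $a\overline\xi b=\overline{b^*\xi a^*}$, and $\overline{H\otimes K}\cong\overline K\otimes\overline H$. In particular, the powers of a symmetric bimodule are symmetric. By polar decomposition, isomorphisms of bimodules may be taken unitary.
\end{defn}

The next lemma is the usual multiplicativity of dimension.

\begin{lem}\label{lem:mult}
For $x\in Q(H)^+$ and $y\in Q(K)^+$, we have $\Tr(x\otimes y)=\Tr(x)\Tr(y)$, and likewise for $\Tr\op$.
\end{lem}
\begin{proof}
Let $A$ act on the left of $K$. The weight $\varphi(a)=\Tr(ay)$ on $A^+$ is tracial, since $y$ commutes with $A$. As $A$ has no nontrivial two-sided ideals, $\varphi$ is either finite, or infinite on every nonzero positive element. In both cases $\varphi=\Tr(y)\tr$, in the first by uniqueness of the trace.

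If $\{\beta\}$ and $\{\gamma\}$ are right bases of $H$ and $K$, then $\{\beta\otimes\gamma\}$ is one of $H\otimes K$, because $L(\beta\otimes\gamma)=L_\beta L(\gamma)$. Hence
$$
\Tr(x\otimes y)=\sum_{\beta,\gamma}\big\langle\langle\beta|x\beta\rangle_A\,y\gamma,\gamma\big\rangle=\sum_\beta\varphi\big(\langle\beta|x\beta\rangle_A\big)=\Tr(x)\Tr(y).
$$
For $\Tr\op$, exchange left and right.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Central vectors and anti-intertwiners}\label{sec:central}

In this section, $H$ and $K$ are arbitrary bimodules.

\begin{defn}
An \underline{anti-intertwiner} is a bounded conjugate-linear map $t\colon H\to K$ with $t(a\xi b)=b^*(t\xi)a^*$. The operator $t^*t$, given by $\langle t^*t\xi,\xi\rangle=\|t\xi\|^2$, lies in $Q(H)^+$. We write $\zeta_t\in H\otimes K$ and $\zeta_t\op\in K\otimes H$ for the vectors satisfying
\begin{equation}\label{eq:represent}
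\langle\zeta_t,\xi\otimes\eta\rangle=\langle t\xi,\eta\rangle\qquad\text{and}\qquad\langle\zeta_t\op,\eta\otimes\xi\rangle=\langle t\xi,\eta\rangle
\end{equation}
for all $\xi\in H^\circ$ and $\eta\in K^\circ$. Either vector may fail to exist. When it exists, it is unique, it determines $t$, and it depends linearly on $t$.
\end{defn}

\begin{prop}\label{prop:norm}
The vector $\zeta_t$ exists if and only if $\Tr(t^*t)<\infty$. In that case it is central, and $\|\zeta_t\|^2=\Tr(t^*t)$. The same holds for $\zeta_t\op$ with $\Tr\op(t^*t)$.
\end{prop}
\begin{proof}
Let $\{\beta\}$ be a right basis of $H$, and suppose $\zeta_t$ exists. For fixed $\eta\in K^\circ$, both sides of the first equation in \eqref{eq:represent} are continuous in $\xi\in H$, so we may take $\xi=\beta$. Thus $L_\beta^*\zeta_t=t\beta$, and
$$
\|\zeta_t\|^2=\sum_\beta\|L_\beta^*\zeta_t\|^2=\sum_\beta\|t\beta\|^2=\Tr(t^*t).
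$$
Conversely, suppose $\sum_\beta\|t\beta\|^2<\infty$. The row $(L_\beta)_\beta$ is a contraction because $\sum_\beta L_\beta L_\beta^*=1$, so $\zeta=\sum_\beta\beta\otimes t\beta$ converges. For $\xi\in H^\circ$,
$$
L_\xi^*\zeta=\sum_\beta\langle\xi|\beta\rangle_A\,t\beta=t\Big(\sum_\beta\beta\langle\beta|\xi\rangle_A\Big)=t\xi,
$$
so $\zeta=\zeta_t$. This vector is central, since
$$
\langle a\zeta_t,\xi\otimes\eta\rangle=\langle t(a^*\xi),\eta\rangle=\langle t\xi,\eta a^*\rangle=\langle\zeta_ta,\xi\otimes\eta\rangle.
$$
For $\zeta_t\op$, exchange left and right. With a left basis $\{\alpha\}$ of $H$, the formulas become $R_\alpha^*\zeta_t\op=t\alpha$ and $\zeta_t\op=\sum_\alpha t\alpha\otimes\alpha$.
\end{proof}

\begin{prop}\label{prop:dense}
The vectors $\zeta_t$ form a dense subspace of $P(H\otimes K)$, and the vectors $\zeta_t\op$ form a dense subspace of $P(K\otimes H)$.
\end{prop}
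\begin{proof}
Let $E$ be the orthogonal projection of $H\otimes K$ onto $P(H\otimes K)$. For the first claim, it is enough to show that $\zeta_0=E(\xi_0\otimes\eta_0)$ has the form $\zeta_t$ when $\xi_0\in H^\circ$ and $\eta_0\in K^\circ$. Put $c=\|L(\xi_0)\|\,\|R(\eta_0)\|$, and let $S$ be the set of $\zeta\in H\otimes K$ such that
$$
E\zeta=\zeta_0\qquad\text{and}\qquad|\langle\zeta,\xi\otimes\eta\rangle|\leq c\|\xi\|\|\eta\|\quad\text{for all }\xi\in H^\circ,\ \eta\in K^\circ.
$$
This set is closed, convex, and invariant under $\zeta\mapsto u\zeta u^*$ for every unitary $u\in A$. It contains $\xi_0\otimes\eta_0$, because
$$
\|\langle\xi|\xi_0\rangle_A\,\eta_0\|\leq\|R(\eta_0)\|\,\|\langle\xi|\xi_0\rangle_A\|_2=\|R(\eta_0)\|\,\|L(\xi_0)^*\xi\|\leq c\|\xi\|.
$$
The unique element $\zeta\in S$ of least norm is therefore central, so $\zeta=E\zeta=\zeta_0$.

Since $\zeta_0\in S$, there is a bounded conjugate-linear $t\colon H\to K$ with $\langle t\xi,\eta\rangle=\langle\zeta_0,\xi\otimes\eta\rangle$ on $H^\circ\times K^\circ$. As $\zeta_0$ is central,
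$$
\langle t(a\xi b),\eta\rangle=\langle\zeta_0,a\xi\otimes b\eta\rangle=\langle\zeta_0,\xi\otimes b\eta a\rangle=\langle b^*(t\xi)a^*,\eta\rangle.
$$
Hence $t$ is an anti-intertwiner and $\zeta_0=\zeta_t$.

The second claim is the first one for the pair $(K,H)$. Indeed, the formula $\langle t^*\eta,\xi\rangle=\langle t\xi,\eta\rangle$ matches the anti-intertwiners $t\colon H\to K$ bijectively with the anti-intertwiners $t^*\colon K\to H$, and $\zeta_t\op=\zeta_{t^*}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremality and flips}\label{sec:flips}

\subsection{Flips}

\begin{rems}\label{rems:flip}
\mbox{}
\begin{enumerate}
\item[(1)] Equation \eqref{eq:flip} determines $F\zeta$. So a flip is unique and linear, and its graph is closed, which makes it bounded. The inverse of a bijective flip is a flip.
\item[(2)] If one of $\xi,\eta$ is fixed and bounded on both sides, then both sides of \eqref{eq:flip} are continuous and conjugate-linear in the other. So it suffices to check \eqref{eq:flip} for $\xi$ and $\eta$ in total subsets of $H^\circ$ and $K^\circ$.
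\item[(3)] By (2), a Burns rotation on $P_n$ is the same thing as a flip $P(H^{n-1}\otimes H)\to P(H\otimes H^{n-1})$. If $\rho$ exists on $P_{m+n}$, then iterating \eqref{eq:Burns} shows that $\rho^{m+n}=1$ and that $\rho^n$ is the flip $P(H^m\otimes H^n)\to P(H^n\otimes H^m)$. (When one factor is $H^0$, the flip is the identity by centrality.)
\end{enumerate}
\end{rems}

\subsection{Extremality is equivalent to the existence of flips}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
\mbox{}
\step{\mathrm{(a)}\Rightarrow\mathrm{(b)}}
By Proposition \ref{prop:norm}, $\zeta_t$ exists if and only if $\zeta_t\op$ does, and then
$$
\lambda^{-1}\|\zeta_t\|^2\leq\|\zeta_t\op\|^2\leq\lambda\|\zeta_t\|^2.
$$
By Proposition \ref{prop:dense}, $\zeta_t\mapsto\zeta_t\op$ extends to an invertible operator $F\colon P(H\otimes K)\to P(K\otimes H)$ with $\|F^{\pm1}\|\leq\sqrt\lambda$. Equation \eqref{eq:flip} holds for $\zeta=\zeta_t$ by \eqref{eq:represent}, and so for all $\zeta$ by continuity.

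\step{\mathrm{(b)}\Rightarrow\mathrm{(c)}}
Take $K=\overline H$.

\step{\mathrm{(c)}\Rightarrow\mathrm{(a)}}
Let $F$ be the $\lambda$-flip. Since $K\cong\overline H$, there is an isometric anti-intertwiner $J\colon H\to K$. Given $z\in Q(H)^+$, put $t=Jz^{1/2}$, so that $t^*t=z$. If $\Tr(z)<\infty$, then $\zeta_t$ exists, and $F\zeta_t$ satisfies the equation which defines $\zeta_t\op$. By Proposition \ref{prop:norm},
$$
\Tr\op(z)=\|F\zeta_t\|^2\leq\lambda\|\zeta_t\|^2=\lambda\Tr(z).
$$
If $\Tr(z)=\infty$, the inequality $\Tr\op(z)\leq\lambda\Tr(z)$ is automatic. Starting instead from $\zeta_t\op$ and applying $F^{-1}$ gives $\Tr(z)\leq\lambda\Tr\op(z)$.
\end{proof}

\subsection{Tensor powers and the Burns rotation}

\begin{cor}\label{cor:powers}
For each $n\geq1$, $H$ is $\lambda$-extremal if and only if $H^n$ is $\lambda^n$-extremal.
\end{cor}
\begin{proof}
Let $H$ be $\lambda$-extremal, and let $K$ be any bimodule. Theorem \ref{thm:flip} gives $n$ successive $\lambda$-flips, each moving the first copy of $H$ to the end:
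$$
P(H^n\otimes K)\to P(H^{n-1}\otimes K\otimes H)\to\cdots\to P(K\otimes H^n).
$$
Their composite satisfies \eqref{eq:flip} for $\eta\in K^\circ$ and $\xi=b_1\otimes\cdots\otimes b_n$ with $b_i\in H^\circ$. By Remarks \ref{rems:flip}(2) it is a $\lambda^n$-flip, so $H^n$ is $\lambda^n$-extremal by Theorem \ref{thm:flip}.

Conversely, let $H^n$ be $\lambda^n$-extremal and $z\in Q(H)^+$. Evaluating the traces on $z^{\otimes n}$ by Lemma \ref{lem:mult} gives $\lambda^{-n}\Tr(z)^n\leq\Tr\op(z)^n\leq\lambda^n\Tr(z)^n$, so $H$ is $\lambda$-extremal.
\end{proof}

\begin{proof}[Proof of the implications in Theorem \ref{thm:main}]
In each step, $\lambda=1$ gives the version without the bracketed words.

\step{(1)\Rightarrow(2)}
Apply Corollary \ref{cor:powers}, first to descend to $H$ and then to pass to any power.

\step{(2)\Rightarrow(3)}
If $H$ is $\lambda$-extremal, Theorem \ref{thm:flip} gives a $\lambda$-flip $P(H\otimes H^{n-1})\to P(H^{n-1}\otimes H)$ for every $n\geq1$, even or odd. Its inverse is a Burns rotation on $P_n$ with $\|\rho^{\pm1}\|\leq\sqrt\lambda$.

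\step{(3)\Rightarrow(4)}
This is immediate.

\step{(4)\Rightarrow(1)}
Let $H$ be symmetric, and let $\rho$ exist on $P_{2n}$. By Remarks \ref{rems:flip}, $\rho^n$ is a bounded flip of $P(H^n\otimes H^n)$ and is its own inverse. So it is a $\lambda$-flip for $\lambda=\max\{1,\|\rho^n\|^2\}$, and $\lambda=1$ if $\rho$ is unitary. Since $H^n\cong\overline{H^n}$, Theorem \ref{thm:flip} shows that $H^n$ is $\lambda$-extremal.
\end{proof}

\begin{rems}
\mbox{}
\begin{enumerate}
\item[(1)] Let $H$ be symmetric and approximately extremal, and let $\rho$ be the rotation on any $P_{2n}$ with $n\geq1$. By the last step and Corollary \ref{cor:powers}, $H$ is $\lambda$-extremal for $\lambda=\max\{1,\|\rho\|^2\}$. By the second step, no smaller $\lambda\geq1$ works. So the bound $\|\rho\|\leq\sqrt\lambda$ is sharp.
\item[(2)] Burns' series converges whenever $\rho$ exists. Indeed, if $\{\beta\}\subset H^\circ$ is a right basis, then \eqref{eq:Burns} gives $L_\beta^*\rho\zeta=R_\beta^*\zeta$, so $\rho\zeta=\sum_\beta L_\beta L_\beta^*\rho\zeta=\sum_\beta L_\beta R_\beta^*\zeta$.
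\end{enumerate}
\end{rems}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagrams for the rotation}\label{sec:diagrams}

It remains to prove the last sentence of Theorem \ref{thm:main}, which corresponds to \cite[Corollary 4.16 and Theorem 4.17]{Pen}. Both parts come from the following lemma. It is the computation of \cite[Theorem 4.17(1)]{Pen}, with the intertwiners now allowed to change the bimodule.

\begin{lem}\label{lem:natural}
Let $x\colon H\to H_1$ and $y\colon K\to K_1$ be intertwiners. If $F$ and $F_1$ are flips on $P(H\otimes K)$ and $P(H_1\otimes K_1)$, then $F_1(x\otimes y)\zeta=(y\otimes x)F\zeta$ for all $\zeta\in P(H\otimes K)$.
\end{lem}
\begin{proof}
For $\xi\in H_1^\circ$ and $\eta\in K_1^\circ$, the inner product of either side with $\eta\otimes\xi$ equals $\langle\zeta,x^*\xi\otimes y^*\eta\rangle$.
\end{proof}

\subsection{Sliding boxes along rotated strings}

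An element of the extended positive cone $\widehat{Q_m^+}$ is a map from the positive normal functionals on $Q_m$ to $[0,\infty]$ which is the pointwise supremum of an increasing sequence in $Q_m^+$ \cite[Section 1]{Haa}. Given such sequences $x_i\nearrow x\in\widehat{Q_m^+}$ and $y_j\nearrow y\in\widehat{Q_n^+}$, put
$$
(x\otimes y)(\omega)=\sup_{i,j}\omega(x_i\otimes y_j).
$$
The supremum over $i$ equals $x(\omega(\,\cdot\otimes y_j))$, so the result does not depend on the choice of $(x_i)$. By symmetry it does not depend on $(y_j)$. In particular, it agrees with the definition by spectral truncations in \cite{Pen}. We write $\omega_\zeta=\langle\,\cdot\,\zeta,\zeta\rangle$.

\begin{thm}\label{thm:slide}
Suppose $\rho$ exists on $P_{m+n}$, and let $\zeta\in P_{m+n}$.
\begin{enumerate}
\item[(1)] We have $\rho^n(x\otimes y)\zeta=(y\otimes x)\rho^n\zeta$ for $x\in Q_m$ and $y\in Q_n$.
\item[(2)] For unitary $\rho$, we have $(y\otimes x)(\omega_{\rho^n\zeta})=(x\otimes y)(\omega_\zeta)$ for $x\in\widehat{Q_m^+}$ and $y\in\widehat{Q_n^+}$.
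\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{lem:natural} for the flip $\rho^n$. Its inner product with $\rho^n\zeta$ gives (2) for bounded $x,y$, and the general case follows by taking suprema.
\end{proof}

\subsection{Isotopy invariance}

For $\gamma\in P_k$, the functional $a\mapsto\langle a\gamma,\gamma\rangle$ is tracial, so it equals $\|\gamma\|^2\tr$. Hence $\gamma$ is bounded on both sides, and $L(\gamma)\colon H^0\to H^k$ is an intertwiner. In particular, tensor products of central vectors are defined and central.

\begin{thm}\label{thm:operad}
Suppose $\rho$ exists on every $P_n$. Then a composite of the operations \eqref{eq:pictures} depends only on the isotopy class of its tangle. Hence $P_\bullet$ is an algebra over the operad generated by these tangles.
\end{thm}
\begin{proof}
We give a formula for the composite. By a \underline{labelled partition} we mean a noncrossing partition $\pi$ of $\{1,\dots,N\}$ with a vector of $P_{|I|}$ attached to each block $I$. Define $Z(\pi)\in P_N$ recursively, starting from $Z(\emptyset)=\widehat1$. Let $i_1<\dots<i_k=N$ be the block of the last point, let $\eta$ be its label, and put $i_0=0$. The points strictly between $i_{j-1}$ and $i_j$ carry a labelled partition $\pi_j$, which we call the $j$th gap. Set $Z(\pi)=(g\otimes1_H)\eta$, where
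$$
g=L(Z(\pi_1))\otimes1_H\otimes L(Z(\pi_2))\otimes\cdots\otimes1_H\otimes L(Z(\pi_k))\colon H^{k-1}\to H^{N-1}.
$$

Write $\sigma\pi$ for $\sigma$ placed to the left of $\pi$. Passing from $\pi$ to $\sigma\pi$ only changes the first gap from $\pi_1$ to $\sigma\pi_1$. So induction on the size of $\pi$ gives
\begin{equation}\label{eq:Zmult}
Z(\sigma\pi)=Z(\sigma)\otimes Z(\pi).
\end{equation}
Next, form $\rho(\pi)$ by moving the last point to the front and replacing $\eta$ by $\rho\eta$. Then $\rho(\pi)=\pi'\pi_k$, where the block of the last point of $\pi'$ has label $\rho\eta$ and gaps $\emptyset,\pi_1,\dots,\pi_{k-1}$. By \eqref{eq:Zmult} and Lemma \ref{lem:natural},
\begin{equation}\label{eq:Zrot}
Z(\rho(\pi))=Z(\pi')\otimes Z(\pi_k)=(1_H\otimes g)\rho\eta=\rho(g\otimes1_H)\eta=\rho Z(\pi).
\end{equation}

Now take a tangle built from \eqref{eq:pictures}, with a central vector in each input box. Boxes without strings hold scalars, since $P_0=\mathbb C\widehat1$, and we factor these out. Every string joins an input box to the outer boundary, so grouping the outer points by box gives a noncrossing partition. If a box holds $\zeta$, label its block by $\rho^r\zeta$, where $r$ is the number of its strings which reach the outer boundary to the left of its first string. The resulting labelled partition $\pi$ depends only on the inputs and the isotopy class.

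For the identity tangle, $Z(\pi)$ is the input. Placing tangles side by side places their partitions side by side. Rotating by one string replaces $\pi$ by $\rho(\pi)$: for the box attached to the last point, $r$ increases by one modulo $k$, and $\rho^k=1$ on $P_k$. By \eqref{eq:Zmult}, \eqref{eq:Zrot}, and induction on the number of operations, the composite equals $Z(\pi)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

\begin{ex}[Subfactors]
For an inclusion $A\subset B$ of $II_1$-factors, $H=L^2(B)$ is symmetric via $\widehat b\mapsto\widehat{b^*}$, and Theorem \ref{thm:main} becomes Burns' theorem. If the inclusion is extremal of finite index, Bakshi and Bhat \cite{BB} have shown that one family $\{\gamma\}$ is both a left and a right basis. With such a basis, our flip is literally $\sum_\gamma\gamma\otimes t\gamma\mapsto\sum_\gamma t\gamma\otimes\gamma$. The proof above does not need one.
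\end{ex}

\begin{ex}[Symmetry cannot be dropped]
This is a variant of \cite[Example 5.3]{Pen}. Let $A$ be the hyperfinite $II_1$-factor, let $p\in A$ be a projection of trace $1/2$, and let $\theta\colon A\to pAp$ be an isomorphism. Let $X=L^2(A)p$, with the right action through $\theta$. For $k\geq1$, the bimodule $X^k$ is invertible, hence irreducible, and it has $\Tr(1)=2^k$ and $\Tr\op(1)=2^{-k}$. So it contains no copy of $L^2(A)$, and $P(X^k)=0$.

For $H=\bigoplus_{k\geq1}X^k$, it follows that $P_n=0$ for all $n\geq1$. Thus unitary rotations exist trivially, although $H$ is not approximately extremal. By Theorem \ref{thm:flip}, the failure is detected on $P(H\otimes\overline H)$ and $P(\overline H\otimes H)$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
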